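\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\rP}{{\mathrm P}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Why Do So Few Queries Resolve Common Randomness? A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terminals holding correlated signals talk in public so that some of them come to share a random variable. A listener then tries to find it by testing its values one at a time. For independent and identically distributed finite-valued signals, Tyagi and Narayan showed that the largest exponent of the number of tests that can be forced on the listener equals the secret key capacity, whatever fixed probability of disagreement below one is allowed. We give a short, self-contained proof of this theorem, with any number of helpers. The converse uses the chain rule for probabilities, a Kraft inequality obtained by simulating the protocol, and Markov's inequality. It needs no R\'enyi entropy, no H\"older or Shearer-type inequality, and no conditioning of the source on a good event. It also covers a range of error parameters left open by Tyagi and Narayan, and gives a strong converse for secret key capacity with helpers under a fixed secrecy parameter.
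\end{abstract}

\section{Introduction}

Several terminals use their correlated signals and a public conversation $\bF$ to agree on common randomness (CR) $L$. Why should a listener who knows only $\bF$ always have a short list of candidates for $L$? Consider two terminals observing $n$ independent and identically distributed (i.i.d.) copies of the random variables (rvs) $X_1$ and $X_2$. Imagine that after the conversation $L$ is announced, and then each terminal discloses its signal. Encoded item by item with ideal code lengths, the whole record occupies about $nH(X_1,X_2)$ bits. Terminal $2$ can work out $L$ for itself, so the items contributed by terminal $1$ suffice for it to learn $X_1^n$. These items must therefore occupy at least about $nH(X_1\mid X_2)$ bits. Likewise, the items of terminal $2$ occupy at least about $nH(X_2\mid X_1)$ bits. At most about $nI(X_1\wedge X_2)$ bits remain for describing $L$ given $\bF$, and this bounds the length of the listener's list.

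In the general problem there are $m$ terminals. Only those in a set $\cA$ have to recover $L$, and the others act as helpers. Tyagi and Narayan \cite{TN13} proved that the optimum exponent of the number of queries ``Is $L=l$?'' is the secret key (SK) capacity of \cite{CN04,CN08}, and that a strong converse holds. The converse is the hard part. Their proof for general $\cA$ bounds the size of a likely set by a R\'enyi entropy, and bounds that entropy using a family of auxiliary product measures, H\"older's inequality for a dual fractional partition, and a projection inequality from \cite{MMT12}.

Our contribution is to show that the bookkeeping in the first paragraph is a complete proof, for every $m$ and $\cA$, once it is carried out for each realization of the signals. The whole converse consists of Section~\ref{s:tools} and Section~\ref{s:converse}.

The closest earlier argument is the weak converse of Csisz\'ar and Narayan \cite[Lemma 2]{CN04}, which splits the entropy of the same record among the terminals; see also \cite{CN08} and the single-shot form, due to Narayan, in \cite[Section III]{TW13}. We take the record and the way of splitting it from there. Products of message probabilities grouped by sender are familiar in communication complexity. They appear also in \cite[Section VI]{TN13}, along with the observation that mixing such products yields a probability distribution. What we add is Lemma~\ref{l:split}, in which the CR and the signals enter these products too. This step replaces all of the machinery listed above.

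Later methods simplified related converses. The hypothesis testing bound of Tyagi and Watanabe \cite{TW15} gives a strong converse for SK capacity when there are no helpers. It is based on partitions of the terminals, and the partition bound can be loose with helpers \cite{Cha08}; by \cite{PB26}, it is loose for some source whenever $3\le|\cA|\le m-3$. Romashchenko and Zimand \cite{RZ19} prove an analog of the SK converse for Kolmogorov complexity, again without helpers. The change of measure method of \cite{GE09,TW20} is compared with our proof in Section~\ref{s:discussion}.

Section~\ref{s:main} states the theorem and Section~\ref{s:tools} supplies the tools. Achievability and the converse are proved in Sections~\ref{s:ach} and~\ref{s:converse}; the only outside facts they use are the weak law of large numbers and linear programming duality. The remaining sections, on secret keys, general alphabets and variants of the model, are not needed for the theorem.

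\section{Main Result}\label{s:main}

Let $X_1,\dots,X_m$ be finite-valued rvs, let $\cM=\{1,\dots,m\}$, and fix $\cA\subseteq\cM$ with $|\cA|\ge2$.\footnote{This is implicit in \cite{TN13}: for $|\cA|=1$, the set $\Lambda(\cA)$ in Theorem~\ref{t:main} is empty.} Write $X_B=(X_i,\ i\in B)$ and $B^c=\cM\setminus B$ for $B\subseteq\cM$. Terminal $i$ observes $X_i^n$, where $X_\cM^n$ consists of $n$ i.i.d. copies of $X_\cM$. The size of the alphabet of an rv $U$ is $\|U\|$, and both $\log$ and $\exp$ have base $2$. The definitions are those of \cite{TN13}.

\begin{definition}
An \emph{interactive communication} $\bF=(F_1,\dots,F_r)$ is a finite sequence of messages, in which $F_t$ is sent by a prescribed terminal and is a function of that terminal's observation and of $F_1,\dots,F_{t-1}$. The number and sizes of the messages are unrestricted. A function $L$ of the observations is \emph{$\ep$-CR for $\cA$ from $\bF$} if there are estimates $L_i=L_i(X_i^n,\bF)$ with
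\[
\rP(L_i=L\text{ for all }i\in\cA)\ge1-\ep .
\]
\end{definition}

\begin{definition}
A \emph{query strategy} $q$ for $L$ given $\bF$ assigns to each value $\bi$ of $\bF$ a bijection $q(\cdot\mid\bi)$ from the alphabet of $L$ to $\{1,\dots,\|L\|\}$. Thus $q(L\mid\bF)$ is the number of queries made until $L$ is found.
\end{definition}

\begin{definition}
For $0<\ep<1$, a number $E>0$ is an \emph{$\ep$-achievable query exponent} if, for every $0<\ep'<1$ and all sufficiently large $n$, some $\ep$-CR $L$ for $\cA$ from some $\bF$ satisfies
\begin{equation}\label{e:def}
\rP\big(q(L\mid\bF)\ge\exp(nE)\big)>1-\ep'\quad\text{for every query strategy }q.
\end{equation}
Let $E^*(\ep)$ be the supremum of such $E$ (zero if there is none), and let $E^*=\lim_{\ep\to0}E^*(\ep)$.
\end{definition}

Let $\cB$ be the family of nonempty sets $B\subset\cM$ that omit at least one member of $\cA$. Let $\Lambda(\cA)$ be the set of \emph{fractional partitions}, that is, of nonnegative weights $\la=(\la_B,\ B\in\cB)$ with
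\begin{equation}\label{e:frac}
\sum_{B\in\cB:\,B\ni i}\la_B=1,\qquad i\in\cM .
\end{equation}
All singletons belong to $\cB$, so $\Lambda(\cA)$ is nonempty. Summing (\ref{e:frac}) over $i$ shows that $\sum_B\la_B\le m$.

\begin{theorem}[Tyagi and Narayan \cite{TN13}]\label{t:main}
For every $0<\ep<1$, we have $E^*=E^*(\ep)=C$, where
\begin{equation}\label{e:C}
C=H(X_\cM)-\max_{\la\in\Lambda(\cA)}\sum_{B\in\cB}\la_B\,H(X_B\mid X_{B^c}).
\end{equation}
\end{theorem}

\begin{remark*}
The bound $H(X_B\mid X_{B^c})\le\sum_{i\in B}H(X_i\mid X_1,\dots,X_{i-1})$ and (\ref{e:frac}) give $C\ge0$.
\end{remark*}

\section{Technical Tools}\label{s:tools}

We begin with two standard facts. The first is basic to the theory of guessing \cite{Ari96}. The second is Barron's lemma on code lengths \cite{Bar85}.

\begin{proposition}\label{p:basic}
Let $U,V$ be finite-valued rvs.

(i) If $q_0(\cdot\mid v)$ lists the values of $U$ in nonincreasing order of $\rP_{U|V}(\cdot\mid v)$, then $q_0(U\mid V)\le1/\rP_{U|V}(U\mid V)$ almost surely.

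(ii) If $w\ge0$ satisfies $\sum_u w(u,v)\le1$ for every $v$, then for every $\gamma>0$,
\[
\rP\big(w(U,V)>\exp(\gamma)\,\rP_{U|V}(U\mid V)\big)\le\exp(-\gamma).
\]
\end{proposition}

{\it Proof.} (i) Each of the first $q_0(u\mid v)$ values has conditional probability at least $\rP_{U|V}(u\mid v)$, and these probabilities sum to at most $1$.

(ii) The ratio $w(U,V)/\rP_{U|V}(U\mid V)$ has mean at most $\sum_v\rP_V(v)\sum_uw(u,v)\le1$. Apply Markov's inequality.\qed

\medskip
The next lemma is the main tool. In it, the terminals observe arbitrary finite-valued rvs $Y_1,\dots,Y_m$ in place of $X_1^n,\dots,X_m^n$. Put $Y=Y_\cM$. Given $\bF$, $L$ and the estimates $L_i$, let $\cG$ be the set of values $y$ with $\rP_Y(y)>0$ and $L_i(y_i,\bF(y))=L(y)$ for all $i\in\cA$.

\begin{lemma}\label{l:split}
There are functions $w_1,\dots,w_m\ge0$, vanishing outside $\cG$, such that
\begin{equation}\label{e:chain}
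\rP_Y(y)=\rP_{L|\bF}\big(L(y)\mid\bF(y)\big)\prod_{i\in\cM}w_i(y),\qquad y\in\cG,
\end{equation}
and, for every $B\in\cB$ and every $y_{B^c}$,
\begin{equation}\label{e:kraft}
\sum_{y_B}\ \prod_{i\in B}w_i(y_B,y_{B^c})\le1 .
\end{equation}
\end{lemma}

{\it Proof.} Consider the record
\[
Z=(F_1,\dots,F_r,\ L,\ Y_1,\dots,Y_m).
\]
Write $z(y)$ for its value when $Y=y$, and note that $y\mapsto z(y)$ is one-to-one. Say that terminal $i$ \emph{owns} the messages it sends and the entry $Y_i$. The entry $L$ has no owner. For $y\in\cG$, define
\[
w_i(y)=\prod_{t:\ i\text{ owns }Z_t}\rP_{Z_t|Z^{t-1}}\big(z_t(y)\mid z^{t-1}(y)\big),
\]
where $Z^{t-1}=(Z_1,\dots,Z_{t-1})$. Then (\ref{e:chain}) is the chain rule for $\rP_Z(z(y))=\rP_Y(y)$.

For (\ref{e:kraft}), fix $B\in\cB$ and $y_{B^c}$, and choose $a\in\cA\setminus B$. Generate a mock record $\tilde Z$ from left to right by three rules.
\begin{itemize}
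\item An entry owned by a terminal in $B$ is drawn at random from $\rP_{Z_t|Z^{t-1}}(\cdot\mid\tilde Z^{t-1})$.
\item An entry owned by a terminal $i\notin B$ is computed, as in the true record, from $y_i$ and the earlier mock messages.
\item The entry in the position of $L$ is the estimate $L_a$, computed from $y_a$ and the mock messages.
\end{itemize}
Where a rule is undefined, fill in the entry arbitrarily.

Suppose that $y=(y_B,y_{B^c})\in\cG$. As long as $\tilde Z$ has agreed with $z(y)$, the second and third rules produce the next entry of $z(y)$ with certainty; for the third rule, this is because $y\in\cG$. Only the first rule contributes to the probability of full agreement, so
\[
\rP\big(\tilde Z=z(y)\big)=\prod_{i\in B}w_i(y).
\]
These events are disjoint for distinct $y_B$, which proves (\ref{e:kraft}).\qed

\section{Achievability Proof of Theorem \ref{t:main}}\label{s:ach}

As in \cite{TN13}, we take $L=X_\cM^n$ and use the random binning scheme for omniscience of \cite{CN04}. The argument is standard, and is given in full to keep the proof self-contained. We may assume $C>0$. Fix $0<E<C$, and choose $\delta>0$ with $E+(2m+1)\delta<C$. Put $h_B=H(X_B\mid X_{B^c})$.

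By linear programming duality \cite[Section 7.4]{Sch86}, the maximum in (\ref{e:C}) equals the minimum of $\sum_iR_i$ over real $R_1,\dots,R_m$ subject to $\sum_{i\in B}R_i\ge h_B$, $B\in\cB$. Take a minimizer. Then $\sum_iR_i=H(X_\cM)-C$, and the singleton constraints give $R_i\ge0$.

Let $\cT$ be the set of values $x=(x_1,\dots,x_m)$ of $X_\cM^n$ such that
\[
0<\rP_{X_\cM^n}(x)\le\exp[-n(H(X_\cM)-\delta)]
\]
and
\[
\rP_{X_B^n|X_{B^c}^n}(x_B\mid x_{B^c})\ge\exp[-n(h_B+\delta)],\qquad B\in\cB .
\]
By the law of large numbers, $\eta_n=\rP(X_\cM^n\notin\cT)\to0$.

Give every sequence of every terminal $i$ an independent label, uniform on a set of size $\lceil\exp[n(R_i+2\delta)]\rceil$. Each terminal sends the label of its observation, so that
\begin{equation}\label{e:size}
\|\bF\|\le2^m\exp[n(H(X_\cM)-C+2m\delta)] .
\end{equation}
Each terminal in $\cA$ outputs a member of $\cT$ consistent with its own observation and all the labels, if there is one.

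If $x\in\cT$ is observed and some terminal in $\cA$ errs, then some $x'\in\cT$ has the same labels as $x$, with $B=\{i:x_i'\ne x_i\}\in\cB$. For each $B$, the definition of $\cT$ allows at most $\exp[n(h_B+\delta)]$ candidates $x'$. Each of them has the labels of $x$ with probability at most $\exp[-n(h_B+2\delta)]$. Hence some fixed labeling has error probability at most $\eta_n+2^m\exp(-n\delta)$, and $L=X_\cM^n$ is $\ep$-CR for all large $n$.

For any strategy $q$, at most $\|\bF\|\exp(nE)$ sequences $x$ satisfy $q(x\mid\bF(x))<\exp(nE)$. By (\ref{e:size}) and the definition of $\cT$,
\[
\rP\big(q(L\mid\bF)<\exp(nE)\big)\le\eta_n+2^m\exp[-n(C-E-(2m+1)\delta)] .
\]
The right side does not depend on $q$ and tends to $0$. Thus (\ref{e:def}) holds for every $\ep'$ and all large $n$, and $E^*(\ep)\ge C$.\qed

\section{Converse Proof of Theorem \ref{t:main}}\label{s:converse}

The converse follows from a single-shot bound in the setting of Lemma~\ref{l:split}. For $\la\in\Lambda(\cA)$ and $\rP_Y(y)>0$, define
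\begin{equation}\label{e:density}
\imath_\la(y)=\log\frac{\prod_{B\in\cB}\rP_{Y_B|Y_{B^c}}(y_B\mid y_{B^c})^{\la_B}}{\rP_Y(y)} .
\end{equation}

\begin{theorem}\label{t:oneshot}
Let $L=L(Y)$ be $\ep$-CR for $\cA$ from $\bF$, and let $q_0$ query the values of $L$ in nonincreasing order of their conditional probabilities given $\bF$. Then for all $\la\in\Lambda(\cA)$ and $\gamma>0$,
\[
\rP\big(\log q_0(L\mid\bF)>\imath_\la(Y)+m\gamma\big)\le\ep+2^m\exp(-\gamma).
\]
\end{theorem}

{\it Proof of the converse part of Theorem~\ref{t:main}.} Take $Y_i=X_i^n$, $\gamma=\sqrt n$, and a maximizer $\la$ in (\ref{e:C}). Then $\imath_\la(Y)$ is a sum of $n$ i.i.d. bounded rvs with mean $C$. For $E>C$, Theorem~\ref{t:oneshot} and the law of large numbers give
\begin{align}
\rP\big(q_0(L\mid\bF)\ge\exp(nE)\big)
&\le\rP\big(\imath_\la(Y)\ge nE-m\sqrt n\big)+\ep+2^m\exp(-\sqrt n)\nonumber\\
&=\ep+o(1),\label{e:conv}
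\end{align}
where the $o(1)$ term does not depend on $L$ or $\bF$. So (\ref{e:def}) fails for all large $n$ whenever $\ep'<1-\ep$. Hence $E^*(\ep)\le C$.\qed

\medskip
{\it Proof of Theorem~\ref{t:oneshot}.} Take $w_1,\dots,w_m$ from Lemma~\ref{l:split}. By (\ref{e:kraft}), Proposition~\ref{p:basic}(ii) applies to $U=Y_B$, $V=Y_{B^c}$ and $w=\prod_{i\in B}w_i$, for each $B\in\cB$. Therefore, outside an event of probability at most $\ep+2^m\exp(-\gamma)$, we have $Y\in\cG$ and
\[
\prod_{i\in B}w_i(Y)\le\exp(\gamma)\,\rP_{Y_B|Y_{B^c}}(Y_B\mid Y_{B^c})\quad\text{for all }B\in\cB .
\]
When this holds, Proposition~\ref{p:basic}(i), (\ref{e:chain}), (\ref{e:frac}) and $\sum_B\la_B\le m$ give
\[
q_0(L\mid\bF)\le\frac{1}{\rP_{L|\bF}(L\mid\bF)}
=\frac{\prod_{i\in\cM}w_i(Y)}{\rP_Y(Y)}
=\frac{\prod_{B\in\cB}\big(\prod_{i\in B}w_i(Y)\big)^{\la_B}}{\rP_Y(Y)}
\le\exp\big(\imath_\la(Y)+m\gamma\big).
\]
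This proves Theorem~\ref{t:oneshot}, and completes the proof of Theorem~\ref{t:main}.\qed

\section{Strong Converse for Secret Key Capacity}

Call an $\ep$-CR $K$ for $\cA$ from $\bF$ an \emph{$(\ep,\sigma)$-SK} if $\rP_{K\bF}$ and $\rP_{\rm unif}\times\rP_\bF$ differ by at most $\sigma$ on every event, where $\rP_{\rm unif}$ is uniform on the alphabet of $K$. The strong converse in \cite[Section VII]{TN13} assumes $n\sigma\to0$. A fixed $\sigma$ is allowed in \cite{TW15} for $\cA=\cM$. The bound (\ref{e:conv}) allows it for every $\cA$.

\begin{theorem}
If $\ep+\sigma<1$, every sequence of $(\ep,\sigma)$-SKs $K=K(X_\cM^n)$ for $\cA$ satisfies $\limsup_n\frac1n\log\|K\|\le C$.
\end{theorem}

{\it Proof.} Fix $E>C$. By (\ref{e:conv}), the set $\{(k,\bi):q_0(k\mid\bi)<\exp(nE)\}$ has probability at least $1-\ep-o(1)$ under $\rP_{K\bF}$. Under $\rP_{\rm unif}\times\rP_\bF$, it has probability at most $\exp(nE)/\|K\|$. Hence $\exp(nE)/\|K\|\ge1-\ep-\sigma-o(1)$, and the claim follows on letting $n\to\infty$ and then $E\downarrow C$.\qed

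\section{General Alphabet Converse}

Suppose that $Y$ has a density $p$ with respect to a product $\mu_1\times\dots\times\mu_m$ of $\sigma$-finite measures. Let the messages, $L$ and the estimates be measurable and countably valued, and let $q_0$ skip the values of conditional probability zero. Then Theorem~\ref{t:oneshot} holds with densities in (\ref{e:density}).

To see this, note that the record $Z$ has density $p(y)\mathbf 1\{\bF(y)=\bi,\,L(y)=l\}$ with respect to counting measure times $\prod_i\mu_i$. Use its successive conditional densities to define the $w_i$, and remove from $\cG$ the null set on which one of the marginal densities involved is zero or infinite. Again (\ref{e:chain}) is the chain rule. For fixed $y_{B^c}$, the mock messages, the mock CR and $\tilde Y_B$ have a joint probability density, whose value at $(\bF(y),L(y),y_B)$ is $\prod_{i\in B}w_i(y)$ for $y\in\cG$. Thus (\ref{e:kraft}) holds with an integral against $\prod_{i\in B}\mu_i$. Proposition~\ref{p:basic}(ii) holds for densities by the same proof, and the proof of Theorem~\ref{t:oneshot} is unchanged.

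For $\cA=\cM$, take $\mu_i=\rP_{Y_i}$ and put weight $1/(m-1)$ on the complement of each singleton. Then $\imath_\la=\frac1{m-1}\log p$, and we obtain a bound of the form given in \cite[Section VIII]{TN13}, with different constants. The absolute continuity assumption made there forces almost every value of $\bF$ to have positive probability, so countably valued communication is no further restriction.

\section{Discussion}\label{s:discussion}

\subsection{Comparison with Entropy Arguments}

Suppose $\ep=0$. Applying Jensen's inequality to (\ref{e:kraft}), where we applied Markov's, turns Lemma~\ref{l:split} into the inequality of \cite{CN04,CN08},
\begin{equation}\label{e:CN}
H(L\mid\bF)\le H(Y)-\sum_{B\in\cB}\la_BH(Y_B\mid Y_{B^c}).
\end{equation}
The change of measure method of \cite{GE09,TW20}, applied in \cite{TW20} to CR and SKs for two terminals, suggests another route to the converse. One would first prove (\ref{e:CN}) for arbitrary sources. One would then condition the source on the event that it is typical, the estimates are correct and $L$ is hard to guess. Finally, one would estimate each entropy in (\ref{e:CN}) under the conditioned law. The proof given here has only the counterpart of the first of these three stages. Since (\ref{e:chain}) holds for each realization, the disagreement event is simply discarded, at a cost of exactly its probability.

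\subsection{General Models}

Let $E^*(\ep,\ep')$ be the optimum exponent when $\ep'$ in (\ref{e:def}) is also fixed. In \cite[Section IX-B]{TN13} it is shown to equal $C$ for $\ep'<(1-\sqrt\ep)^2$, this is observed to fail in general for $\ep'>1-\ep$, and the intermediate range is left open. Section~\ref{s:ach} and (\ref{e:conv}) give
\[
E^*(\ep,\ep')=C\qquad\text{whenever }\ep+\ep'<1 .
\]
We make no claim for the boundary $\ep+\ep'=1$.

Local randomization does not increase the exponent, as was also noted in \cite{TN13}. Take $Y_i=(X_i^n,W_i)$, where $W_1,\dots,W_m$ are finite-valued, mutually independent and independent of $X_\cM^n$. By (\ref{e:frac}), the factors $\rP_{W_i}$ cancel in (\ref{e:density}), so (\ref{e:conv}) holds as before.

\end{document}
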